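\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\AA{\mathcal{A}}
\def\FF{\mathcal{F}}
\def\Ai{\operatorname{Ai}}
\def\sP{\sigma_{P_{<N}}^{\hbar}}
\def\sH{\sigma_{H_N}^{\hbar}}
\def\Fcl{F_N^{\mathrm{cl}}}
\def\Fai{F_N^{\mathrm{Ai}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[The semiclassical limit of a Zeno Hamiltonian]{The semiclassical limit of a Zeno Hamiltonian\\ from Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Cunden, Facchi and Ligab\`o on the Weyl symbols of the projection onto the first $N$ states of the harmonic oscillator and of the corresponding truncated momentum operator, as $N\to\infty$ with $\hbar N$ fixed. As a function of the rescaled energy, the symbol of the projection has Fourier transform $(1-e^{-2iN\arctan k})/(ik)$. Replacing $\arctan k$ by $k$ gives the characteristic function of the classically allowed disk, and replacing it by $k-k^3/3$ gives the integrated Airy profile. One application of Plancherel's theorem then yields both the macroscopic limit and the asymptotics at the boundary. No orthogonal polynomials or kernel asymptotics are needed.
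\end{abstract}

\maketitle

\section{Introduction}

A quantum system that is tested very frequently for membership in a subspace stays in that subspace, and evolves there under the compression of its Hamiltonian. This is the \emph{quantum Zeno dynamics}, a multidimensional form of the effect named by Misra and Sudarshan~\cite{Misra}. Raimond \emph{et al.}~\cite{Raimond} proposed to realise it with a displaced cavity field, by testing whether the cavity holds fewer than $N$ photons.

The model is as follows. On $L^2(\R)$, let $\hat x$ be the position operator and $\hat p=-i\hbar\frac{d}{dx}$. Let $\psi_0,\psi_1,\dots$ be the Hermite functions, the orthonormal eigenfunctions of $\frac12(\hat p^2+\hat x^2)$. The measurement and the \emph{Zeno Hamiltonian} are
\[
P_{<N}=\sum_{j=0}^{N-1}|\psi_j\rangle\langle\psi_j|,\qquad H_N=P_{<N}\,\hat p\,P_{<N}.
\]
Cunden, Facchi and Ligab\`o~\cite{CFL} determined the semiclassical behaviour of their Weyl symbols $\sP$ and $\sH$, defined in~\eqref{eq:Weyl} below. The purpose of this paper is to prove their three theorems by a single elementary computation.

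\subsection{Semiclassical limit of the Zeno Hamiltonian}

Throughout, $\mu>0$ is fixed and $\hbar=\mu/N$. The classically allowed region is the disk
\[
D=\{(x,p)\in\R^2\colon x^2+p^2<2\mu\},
\]
and $\chi_D$ is its characteristic function. The Lions--Paul space $\AA$~\cite{LP} is the completion of $C_c^\infty(\R^2)$ in the norm
\[
\|\varphi\|_\AA=\int_\R\sup_x|\FF_2\varphi(x,y)|\,dy,\qquad \FF_2\varphi(x,y)=\int_\R\varphi(x,p)e^{-ipy}dp .
\]
Its elements are bounded continuous functions, with $\|\varphi\|_\infty\le\|\varphi\|_\AA/2\pi$.

\begin{thm}[Weak convergence of the symbols]\label{thm:bulk}
For every $\varphi\in\AA$,
\[
\lim_{N\to\infty}\int_{\R^2}\bigl[\sP-\chi_D\bigr]\varphi\,dxdp=0,\qquad
\lim_{N\to\infty}\int_{\R^2}\bigl[\sH-p\chi_D\bigr]\varphi\,dxdp=0 .
\]
\end{thm}

The transition across $\partial D$ is described by the function
\[
\chi_D^{(N)}(x,p)=\Ai_1\Bigl(\frac{(2N)^{2/3}}{2\mu}\,(x^2+p^2-2\mu)\Bigr),\qquad \Ai_1(\xi)=\int_\xi^{\infty}\Ai(t)\,dt,
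\]
where $\Ai$ is the Airy function.

\begin{thm}[Weak asymptotics at the boundary]\label{thm:edge}
Let $g\in C_c^\infty(\R)$, and put $g_\hbar(x,p)=\hbar^{-2/3}g\bigl(\hbar^{-2/3}(x^2+p^2-2\mu)\bigr)$. Then
\[
\lim_{N\to\infty}\int_{\R^2}\bigl[\sP-\chi_D^{(N)}\bigr]g_\hbar\,dxdp=0,\qquad
\lim_{N\to\infty}\int_{\R^2}\bigl[\sH-p\chi_D^{(N)}\bigr]g_\hbar\,dxdp=0 .
\]
\end{thm}

\begin{thm}[Pointwise asymptotics in the classically forbidden region]\label{thm:out}
For all $N\ge1$ and all $(x,p)\notin D$, including the points of $\partial D$,
\[
\bigl|\sP-\chi_D^{(N)}\bigr|(x,p)\le 2N^{-1/4},\qquad \bigl|\sH-p\chi_D^{(N)}\bigr|(x,p)\le 3|p|\,N^{-1/4}.
\]
\end{thm}

\begin{rem}
These are Theorems 1--3 of~\cite{CFL}, except that the third is stated there as a pointwise limit without a rate. Our proof also shows that $\sP\to\chi_D$ in $L^2$ at the optimal rate $N^{-1/3}$, and that Theorem~\ref{thm:edge} holds with absolute values inside the integrals. See Remarks~\ref{rem:sharp} and~\ref{rem:abs}.
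\end{rem}

\subsection{Proof strategy and relations to other works}

The argument has three steps.
\begin{enumerate}
\item The annihilation operator intertwines $P_{<n}$ and $P_{<n-1}$. This gives a first order recursion for the symbols, and expresses $\sH$ through $\sP$.
\item A Fourier transform in the energy variable solves the recursion. The transforms of $\sP$, $\chi_D$ and $\chi_D^{(N)}$ differ only in a phase, which is respectively $\arctan k$, $k$ and $k-k^3/3$.
\item Plancherel's theorem turns the Taylor remainders of $\arctan k$ into $L^2$ bounds, which give Theorems~\ref{thm:bulk} and~\ref{thm:edge}. Fourier inversion and an integration by parts give Theorem~\ref{thm:out}.
\end{enumerate}

The proof in~\cite{CFL} takes the Fourier transform in $p$ instead. It relies on the Christoffel--Darboux formula, the Plancherel--Rotach asymptotics, the $C^1$ convergence to the sine and Airy kernels, and a tail estimate at the edge. We keep from it only the Cauchy--Schwarz bound that extends Theorem~\ref{thm:bulk} from $C_c^\infty$ to $\AA$, and we reprove that bound.

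Cunden, Ligab\`o and Susca~\cite{CLS} later obtained $L^2$ convergence for general confining potentials, using the sine kernel asymptotics of Deleporte and Lambert~\cite{DL}; see also Lafleche~\cite{Lafleche} for strong convergence of Wigner transforms of spectral projections. Theorem~\ref{thm:bulk} alone can also be approached by Gaussian smoothing: the Husimi transform of $P_{<N}$ is a Poisson distribution function (compare~\cite{LVZ}), and Husimi and Wigner transforms have the same weak limits~\cite{LP}. That smoothing, however, erases the boundary layer of Theorem~\ref{thm:edge}.

The integrated Airy profile appears in the physics literature in~\cite{BZ,BW}. Closest in spirit to the present paper is the work of Dean, Le Doussal, Majumdar and Schehr~\cite{Dean}. They invert a generating function in $N$ and expand a hyperbolic tangent under the contour integral, to first order in the bulk and to third order at the edge, without error bounds. Hanin and Zelditch~\cite{HZ} proved pointwise Airy asymptotics in every dimension, by analysing oscillatory integrals built from the propagator. In the energy variable, the corresponding error estimate reduces to the inequality $|e^{is}-e^{it}|\le\min(2,|s-t|)$.

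The exact formulae we use are classical, although we derive them from scratch. Formula~\eqref{eq:FT} is equivalent to Groenewold's expression for the symbols~\cite{Groenewold} combined with the Laplace transform of the Laguerre polynomials. It also follows from Mehler's formula, in the form used by Lerner~\cite{Lerner} to quantise radial functions. The recursion~\eqref{eq:rec} is the Crank--Nicolson time discretisation of the transport equation, and estimating such schemes on rough data by Plancherel's theorem is a standard idea in numerical analysis~\cite{BTW}. Our contribution is the observation that this idea gives both limits at once.

\subsection{Outline of the paper}
Section~\ref{sec:notation} derives the recursion, and Section~\ref{sec:scaling} solves it. The theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{app:Airy} computes the Fourier transform of the Airy profile.

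\section{Notation, preliminaries and Weyl symbols}\label{sec:notation}

We write $\FF f(k)=\int_\R f(v)e^{-ikv}dv$, and use the same letter for the extension of $\FF$ to tempered distributions. The Weyl symbol of an operator $L$ with Schwartz kernel $L(u,w)\in\mathcal S(\R^2)$ is the rapidly decreasing smooth function
\be\label{eq:Weyl}
\sigma_L^\hbar(x,p)=\int_\R\hbar\,L\Bigl(x-\frac{\hbar y}{2},x+\frac{\hbar y}{2}\Bigr)e^{ipy}dy .
\ee
Directly from the definition, $\sigma^\hbar_{L^*}=\overline{\sigma^\hbar_L}$ and $\int\sigma_L^\hbar\,dxdp=2\pi\hbar\operatorname{Tr}L$.

Let $a=\hat x+i\hat p$ be the annihilation operator, so that $a\psi_0=0$ and $a\psi_j=\sqrt{2\hbar j}\,\psi_{j-1}$. The kernels of $aL$ and $La$ are $(u+\hbar\partial_u)L$ and $(w-\hbar\partial_w)L$. In the variables of~\eqref{eq:Weyl} these two differential operators read $x-\partial_y\pm\frac\hbar2(\partial_x-y)$. The integral in~\eqref{eq:Weyl} turns $-\partial_y$ into $ip$ and $-y$ into $i\partial_p$. Hence
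\be\label{eq:aL}
\sigma^\hbar_{aL}=\Bigl[x+ip+\frac\hbar2(\partial_x+i\partial_p)\Bigr]\sigma^\hbar_L,\qquad
\sigma^\hbar_{La}=\Bigl[x+ip-\frac\hbar2(\partial_x+i\partial_p)\Bigr]\sigma^\hbar_L .
\ee

We use the rescaled energy $v=(x^2+p^2)/\hbar$, for which $D=\{v<2N\}$ and
\be\label{eq:polar}
\int_{\R^2}f(v)\,dxdp=\pi\hbar\int_0^\infty f(v)\,dv .
\ee

\begin{lem}[Weyl symbols]\label{lem:rec}
Keep $\hbar$ fixed. For each $n\ge0$ the symbol of $P_{<n}$ is a function $F_n(v)$ of $v$ alone. We have $F_0=0$ and, for $n\geq1$ and $v>0$,
\be\label{eq:rec}
F_n+F_n'=F_{n-1}-F_{n-1}' .
\ee
Moreover,
\be\label{eq:H}
\sH=\Bigl(p+\frac\hbar2\partial_p\Bigr)\sP=p\,(F_N+F_N')(v).
\ee
\end{lem}

\begin{proof}
Let $\sigma_n$ be the symbol of $P_{<n}$, which is real. Checking on each $\psi_j$ shows that $aP_{<n}=P_{<n-1}a$. By~\eqref{eq:aL}, the real and imaginary parts of the symbol of this identity are
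\[
\bigl(x+\tfrac\hbar2\partial_x\bigr)\sigma_n=\bigl(x-\tfrac\hbar2\partial_x\bigr)\sigma_{n-1},\qquad
\bigl(p+\tfrac\hbar2\partial_p\bigr)\sigma_n=\bigl(p-\tfrac\hbar2\partial_p\bigr)\sigma_{n-1}.
\]
They imply $(x\partial_p-p\partial_x)(\sigma_n+\sigma_{n-1})=0$. Since $\sigma_0=0$, every $\sigma_n$ is radial. As $\frac\hbar2\partial_xF_n(v)=xF_n'(v)$, the first equation becomes~\eqref{eq:rec}.

Next, $\hat p=(a-a^*)/2i$ and $P_{<N}aP_{<N}=aP_{<N}$, so
\be\label{eq:ImaP}
H_N=\frac{1}{2i}\bigl(aP_{<N}-(aP_{<N})^*\bigr).
\ee
Thus $\sH$ is the imaginary part of the symbol of $aP_{<N}$, which gives~\eqref{eq:H}.
\end{proof}

Since $F_n(v)=\sigma_n(\sqrt{\hbar v},0)$, the function $F_n$ is continuous on $[0,\infty)$, and $F_n$, $F_n'$ are integrable and rapidly decreasing at infinity. We extend both by zero to $v<0$.

\section{Scaling limits}\label{sec:scaling}

Define two functions on the real line by
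\[
\Fcl(v)=\chi_{[0,2N)}(v),\qquad \Fai(v)=\Ai_1\Bigl(\frac{v-2N}{(2N)^{1/3}}\Bigr)-\chi_{(-\infty,0)}(v).
\]
On the phase space, where $v\ge0$, we have $\chi_D=\Fcl(v)$ and $\chi_D^{(N)}=\Fai(v)$.

\begin{prop}[Fourier transforms in the energy]\label{prop:FT}
The functions $F_N$, $\Fcl$ and $\Fai$ belong to $L^2(\R)$, and
\begin{gather}
\FF F_N(k)=\frac{1-e^{-2iN\arctan k}}{ik},\label{eq:FT}\\
\FF\Fcl(k)=\frac{1-e^{-2iNk}}{ik},\qquad \FF\Fai(k)=\frac{1-e^{-2iN(k-k^3/3)}}{ik}.\label{eq:FT2}
\end{gather}
\end{prop}

\begin{proof}
Multiply~\eqref{eq:rec} by $e^{-ikv}$ and integrate by parts on $(0,\infty)$:
\[
(1+ik)\FF F_n(k)-(1-ik)\FF F_{n-1}(k)=F_n(0)+F_{n-1}(0).
\]
The right side does not depend on $k$. At $k=0$ the left side equals $2$, because $\FF F_n(0)=2\operatorname{Tr}P_{<n}=2n$ by~\eqref{eq:polar}. The identity can therefore be rewritten as
\[
1-ik\,\FF F_n(k)=\frac{1-ik}{1+ik}\,\bigl(1-ik\,\FF F_{n-1}(k)\bigr).
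\]
Since $F_0=0$ and $\frac{1-ik}{1+ik}=e^{-2i\arctan k}$, we get~\eqref{eq:FT}. The first formula in~\eqref{eq:FT2} is immediate. The second is the integrated form of $\FF\Ai(k)=e^{ik^3/3}$; see Appendix~\ref{app:Airy}.
\end{proof}

Thus the two limits are the first two Taylor approximations of one phase. The cubic term matters when $Nk^3$ is of order one. This corresponds to a layer of width $N^{1/3}$ in $v$, that is, of order $\hbar^{2/3}$ in $x^2+p^2$.

\section{Proofs}\label{sec:proofs}

\subsection{Asymptotics of the symbols}

Integrating $1-\frac{1}{1+k^2}\in[0,k^2]$ and $\frac1{1+k^2}-1+k^2\in[0,k^4]$ gives, for all real $k$,
\be\label{eq:Taylor}
|\arctan k-k|\le\frac{|k|^3}{3},\qquad \Bigl|\arctan k-k+\frac{k^3}{3}\Bigr|\le\frac{|k|^5}{5}.
\ee

\begin{prop}[$L^2$ estimates]\label{prop:L2}
For all $N\ge1$,
\[
\bigl\|\sP-\chi_D\bigr\|^2_{L^2(\R^2)}\le5\mu N^{-2/3},\qquad
\bigl\|\sP-\chi_D^{(N)}\bigr\|^2_{L^2(\R^2)}\le5\mu N^{-4/5}.
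\]
\end{prop}

\begin{proof}
Take $f=F_N-\Fcl$ and $m=3$, or $f=F_N-\Fai$ and $m=5$. By Proposition~\ref{prop:FT} and~\eqref{eq:Taylor}, $|\FF f(k)|\le2|k|^{-1}\min(1,N|k|^m)$. By~\eqref{eq:polar} and Plancherel's theorem,
\[
\int_{\R^2}|f(v)|^2dxdp\le4\hbar\int_0^\infty\min(1,Nk^m)^2\,\frac{dk}{k^2}
=4\hbar N^{1/m}\Bigl(1+\frac1{2m-1}\Bigr)\le5\mu N^{1/m-1}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:bulk}, \ref{thm:edge} and~\ref{thm:out}}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Let $\varphi\in C_c^\infty(\R^2)$. Proposition~\ref{prop:L2} gives the first limit. Together with~\eqref{eq:H} it also gives the second:
\[
\int\sH\varphi=\int\sP\Bigl(p\varphi-\frac\hbar2\partial_p\varphi\Bigr)\longrightarrow\int p\chi_D\varphi .
\]

By density, it remains to bound the functionals on $\AA$ uniformly in $N$. For $\chi_D$ and $p\chi_D$ this is clear, since they are integrable. For $L=|\psi_j\rangle\langle\psi_l|$, Fubini's theorem and the Cauchy--Schwarz inequality in $x$ give
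\[
\Bigl|\int\sigma^\hbar_L\varphi\Bigr|\le\hbar\int_{\R^2}\Bigl|\psi_j\Bigl(x-\frac{\hbar y}2\Bigr)\psi_l\Bigl(x+\frac{\hbar y}2\Bigr)\FF_2\varphi(x,-y)\Bigr|\,dxdy\le\hbar\|\varphi\|_\AA .
\]
Now $P_{<N}$ is a sum of $N$ such operators, and $aP_{<N}$ is a combination of $N-1$ of them with coefficients in $[0,\sqrt{2\mu}]$. In view of~\eqref{eq:ImaP}, the norms of $\sP$ and $\sH$ in the dual of $\AA$ are at most $\mu$ and $\mu\sqrt{2\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
In polar coordinates, $\|g_\hbar\|^2_{L^2(\R^2)}\le\pi\hbar^{-2/3}\|g\|^2_{L^2(\R)}$. By Proposition~\ref{prop:L2} and the Cauchy--Schwarz inequality,
\be\label{eq:edge}
\int_{\R^2}\bigl|\sP-\chi_D^{(N)}\bigr|\,|g_\hbar|\,dxdp\le\sqrt{5\pi}\,\mu^{1/6}N^{-1/15}\|g\|_{L^2(\R)}\longrightarrow0 .
\ee
The second integral in the theorem is zero for every $N$, because by~\eqref{eq:H} its integrand is odd in $p$.
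\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:out}]
Let $v\ge2N$ and $0<\delta\le1$, and set
\[
\phi(k)=vk-2N\arctan k,\qquad \tilde\phi(k)=vk-2N(k-k^3/3).
\]
The derivatives of both phases are increasing on $(0,\infty)$, and at $k=\delta$ they are at least $2N\delta^2/(1+\delta^2)\ge N\delta^2$. If $\rho>0$ is smooth and decreasing, then so is $q=\rho/\phi'$. Integrating $q\,(e^{i\phi})'$ by parts gives, for every $R\geq\delta$,
\be\label{eq:parts}
\Bigl|\int_\delta^R\rho\,e^{i\phi}dk\Bigr|\le q(\delta)+q(R)+\int_\delta^R|q'|\,dk=2q(\delta)\le\frac{2\rho(\delta)}{N\delta^2}.
\ee
The same bound holds for $\tilde\phi$.

By Proposition~\ref{prop:FT}, $F_N-\Fai$ is the limit in $L^2(\R)$, as $R\to\infty$, of the truncated inverse transforms
\[
E_R(v)=\frac1\pi\int_0^R\frac{\sin\tilde\phi(k)-\sin\phi(k)}{k}\,dk .
\]
Use~\eqref{eq:Taylor} on $(0,\delta)$, and~\eqref{eq:parts} with $\rho=1/k$ on $(\delta,R)$. With $\delta=N^{-1/4}$ we find
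\[
|E_R(v)|\le\frac1\pi\Bigl(\frac{2N\delta^5}{25}+\frac4{N\delta^3}\Bigr)\le2N^{-1/4}\qquad(v\ge2N,\ R\ge1).
\]
So $|F_N-\Fai|\le2N^{-1/4}$ almost everywhere on $[2N,\infty)$, and hence everywhere on this half-line by continuity. This is the first claim.

By~\eqref{eq:H}, the second claim follows once we show that $|F_N'(v)|\le N^{-1/3}$. An integration by parts and~\eqref{eq:FT} give
\be\label{eq:deriv}
\FF(vF_N')(k)=-\frac{d}{dk}\bigl(k\,\FF F_N(k)\bigr)=-\frac{2N}{1+k^2}\,e^{-2iN\arctan k}.
\ee
This function is integrable, so Fourier inversion applies. Using~\eqref{eq:parts} with $\rho=1/(1+k^2)$ and $\delta=N^{-1/3}$, we obtain
\[
|F_N'(v)|=\frac{2N}{\pi v}\Bigl|\int_0^\infty\frac{\cos\phi(k)}{1+k^2}\,dk\Bigr|\le\frac1\pi\Bigl(\delta+\frac2{N\delta^2}\Bigr)\le N^{-1/3}.\qedhere
\]
\end{proof}

The last integral is, up to a constant factor, Bateman's function~\cite{Bateman}.

\begin{rem}\label{rem:sharp}
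The first exponent in Proposition~\ref{prop:L2} is optimal. Indeed,
\[
\int_{\R^2\setminus D}\bigl|\chi_D^{(N)}\bigr|^2dxdp=2^{1/3}\pi\mu N^{-2/3}\int_0^\infty\Ai_1(\xi)^2d\xi,
\]
while $\|\sP-\chi_D^{(N)}\|^2_{L^2}$ is of smaller order.
\end{rem}

\begin{rem}\label{rem:abs}
The second limit in Theorem~\ref{thm:edge} holds without the cancellation due to parity. For large $N$ the support of $g_\hbar$ lies in $\{N\le v\le4N\}$, where $|p|\le2\sqrt\mu$. By~\eqref{eq:deriv} and Plancherel's theorem, $\int_0^\infty|vF_N'|^2dv=N^2$, so $\int_{v\ge N}|F_N'(v)|^2dxdp\le\pi\hbar$. Hence $\int|pF_N'(v)g_\hbar|\,dxdp=O(N^{-1/6})$. With~\eqref{eq:H} and~\eqref{eq:edge}, this gives
\[
\int_{\R^2}\bigl|\sH-p\chi_D^{(N)}\bigr|\,|g_\hbar|\,dxdp=O(N^{-1/15}).
\]
In particular, both limits persist when $g_\hbar$ is multiplied by any bounded measurable function of $(x,p)$.
\end{rem}

\appendix

\section{The Airy profile and its Fourier transform}\label{app:Airy}

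We use two standard facts~\cite[\S7.6]{Hormander}: $\Ai$ is the smooth function whose Fourier transform, as a tempered distribution, is $e^{ik^3/3}$; and $\Ai$ decays exponentially at $+\infty$.

Let $f\in L^2(\R)$ be the inverse Fourier transform of the square integrable function $(1-e^{-2iN(k-k^3/3)})/(ik)$, and put $c=(2N)^{1/3}$. Then $\FF(f')=1-e^{-2iNk}e^{i(ck)^3/3}$, so in the sense of distributions
\[
f'=\delta_0-\frac1c\Ai\Bigl(\frac{v-2N}{c}\Bigr)=(\Fai)' .
\]
Therefore $f-\Fai$ is constant. The constant is zero, because $f\in L^2(\R)$ and $\Fai(v)\to0$ as $v\to+\infty$. This proves the second formula in~\eqref{eq:FT2}.

\end{document}
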